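\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Var}{\operatorname{Var}}

\title{Maximal surface area of convex sets and polytopes with respect to arbitrary rotation invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Livshyts found the order of the maximal surface area of a convex set in $\R^n$ with respect to a log concave rotation invariant measure. We find it, up to absolute constants, for every rotation invariant probability measure and every $n\ge2$. For $n\geq 3$ we do the same for polytopes with any prescribed number of facets. In the log concave case this removes the logarithmic gap in the known bounds for polytopes. We also show that Livshyts' conjecture on fixed radial densities is false, and we prove it for a natural class of densities.
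\end{abstract}

\section{Introduction}

Let $\gamma$ be a rotation invariant probability measure on $\R^n$, $n\ge 2$, with no atom at the origin, and let $X$ be a random vector with law $\gamma$. The Minkowski surface area of a closed convex set $Q$ is
$$\gamma(\partial Q)=\liminf_{\varepsilon\to+0}\frac{\gamma((Q+\varepsilon B_2^n)\setminus Q)}{\varepsilon},$$
where $B_2^n$ is the Euclidean unit ball. We write $\Gamma(\gamma)$ for its supremum over all such $Q$. By a polytope we mean an intersection of finitely many closed half spaces, bounded or not. We write $\Gamma_N(\gamma)$ for the supremum over intersections of at most $N$ half spaces, and we put $\Gamma_\infty=\Gamma$. The notation $A\lesssim B$ stands for $A\le CB$ with an absolute constant $C$, and $A\approx B$ stands for $A\lesssim B\lesssim A$. A subscript indicates a parameter on which the constants may depend.

For the standard Gaussian measure, Ball \cite{Ball} proved that $\Gamma\lesssim n^{1/4}$, and Nazarov \cite{Naz} proved that this order is attained. The constants were later improved by Rai\v{c} \cite{Raic} and by Ivanisvili and Xie \cite{IX}. Livshyts treated the densities proportional to $e^{-|x|^p/p}$, $p>0$, in \cite{L1}. In \cite{L2} she showed that every \emph{log concave} rotation invariant $\gamma$ satisfies
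\begin{equation}\label{old}
\Gamma(\gamma)\approx\frac{\sqrt n}{\sqrt{\EE|X|}\,\sqrt[4]{\Var|X|}}.
\end{equation}
She also observed that \eqref{old} can fail without log concavity. She conjectured that, for any fixed function $\varphi$, it nevertheless holds for the density proportional to $e^{-\varphi(|x|)}$ once $n$ is large.

Polytopes were considered in \cite{L3}. For log concave $\gamma$, with $\lambda=\sqrt{\Var|X|}/\EE|X|$ and $2\le N\le e^{c/\lambda}$, it was shown there that
\begin{equation}\label{oldpoly}
\frac{\sqrt{n\log N}}{\EE|X|}\lesssim\Gamma_N(\gamma)\lesssim\frac{\sqrt{n\log N}}{\EE|X|}\,\log\frac1{\lambda\log N}.
\end{equation}
The Gaussian bound $\Gamma_N\lesssim\sqrt{\log N}$ is due to Nazarov (see \cite{KOS}). The lower bound in \eqref{old} was extended to much more general measures in \cite{L4}. Upper bounds for isotropic log concave measures were obtained in \cite{L4,BGHT,EGT}; the last of these papers gives the optimal order $n$ for that class.

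Our main result removes the log concavity assumption from \eqref{old} and puts no other assumption in its place. Let $g$ be the density of $|X|$, with the convention that $\|g\|_\infty=\infty$ if $|X|$ has no density.

\begin{theorem}\label{main}
For every $n\ge2$ and every rotation invariant probability measure $\gamma$ on $\R^n$ with no atom at the origin,
$$\Gamma(\gamma)\approx\sqrt n\;\EE\frac1{|X|}+\|g\|_\infty+\sqrt n\sup_{t>0,\ 0<\delta\le1}\frac{\PP\big(t<|X|\le(1+\delta)t\big)}{t\sqrt\delta}.$$
\end{theorem}

The three terms correspond to a half space, a centered ball and a random polytope. Restricting the number of facets only restricts the range of $\delta$. For an integer $N\ge2$, and for $N=\infty$, put
$$\delta_N=\frac1{n\,(N^{2/(n-1)}-1)},\qquad\delta_\infty=0,$$
and define
\begin{equation}\label{HS}
H=\sqrt n\;\EE\frac1{|X|},\qquad S_N=\sup_{t>0}\ \sup_{\substack{0<\delta\le1\\ \delta\ge\delta_N}}\ \frac{\sqrt{1+n\delta}}{\delta t}\ \PP\big(t<|X|\le(1+\delta)t\big).
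\end{equation}
Note that $\delta_N\le1/(2\log N)<1$. Since $\sqrt{1+n\delta}\approx1+\sqrt{n\delta}$, Theorem \ref{main} says that $\Gamma\approx H+S_\infty$.

\begin{theorem}\label{poly}
Let $\gamma$ be as in Theorem \ref{main} and let $n\ge3$. Then, for every $N\ge2$,
$$\Gamma_N(\gamma)\approx H+S_N.$$
\end{theorem}

These theorems contain \eqref{old}, and they show that the extra logarithm in \eqref{oldpoly} can be dropped. We do not attempt to find the best constants.

The main new point is the upper bound. In \cite{Naz,L2} the surface is swept along radii and, separately, along normals, and the two resulting estimates are balanced. This balancing uses the regularity of the density. We sweep along normals, but integrate the result along rays from the origin. Since the distance to a convex set is convex on each ray, a ray contributes either to $H$ or to one shell in \eqref{HS}, so nothing is lost by summing over scales. The separate treatment of distant facets follows \cite{KOS,L3}. The lower bound uses Nazarov's random polytope, as in \cite{L2,L3}, and the part of it given by the third term of Theorem \ref{main} is essentially contained in \cite{L4}.

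Section 2 collects notation and two lemmas. Section 3 restates the results in terms of the mean and variance of $|X|$ when this is possible. The upper and lower bounds are proved in Sections 4 and 5. Section 6 contains examples, including a counterexample to the conjecture from \cite{L2}.

\section{Some definitions and lemmas}

We denote the law of $|X|$ by $m$. The symbol $d\theta$ stands for the uniform probability measure on $\Sp^{n-1}$, and $dy$ for the surface measure on a hypersurface. If $m$ has density $g$, then $\gamma$ has density
$$f(x)=\frac{g(|x|)}{|\Sp^{n-1}|\,|x|^{n-1}}.$$
Put $c_n=|\Sp^{n-2}|/|\Sp^{n-1}|\approx\sqrt n$. Let $\nu$ be a unit vector. Conditionally on $|X|=\rho$, the variable $\langle X,\nu\rangle$ has density
\begin{equation}\label{marg}
h\mapsto\frac{c_n}{\rho}\Big(1-\frac{h^2}{\rho^2}\Big)^{\frac{n-3}2},\qquad|h|<\rho.
\end{equation}
Similarly, polar coordinates in a hyperplane give, for any Borel set $B$,
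\begin{equation}\label{hyper}
\int_{\langle y,\nu\rangle=h,\ |y|\in B}f(y)\,dy=c_n\int_{B\cap(|h|,\infty)}\Big(1-\frac{h^2}{\rho^2}\Big)^{\frac{n-3}2}\frac{dm(\rho)}\rho.
\end{equation}

The first lemma allows us to use $S_N$ with some freedom in the choice of the shell.

\begin{lemma}\label{shell}
Let $K\ge1$, $t>0$, and let $I\subset[t/K,Kt]$ be an interval. If $0<\delta\le1$, $|I|\le K\delta t$ and $\delta_N\le K\delta$, then
\begin{equation}\label{sh1}
m(I)\lesssim_K S_N\frac{\delta t}{\sqrt{1+n\delta}}.
\end{equation}
Consequently, if $S_N<\infty$, every interval $I\subset[t/K,Kt]$ satisfies
\begin{equation}\label{sh2}
m(I)\lesssim_K S_N\,(|I|+\delta_Nt).
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta'=\max(\delta,\delta_N)\in[\delta,K\delta]$. We can cover $I$ by at most $2K^2+2$ intervals $(\tau,(1+\delta')\tau]$ with $t/(2K)\le\tau\le Kt$. Applying \eqref{HS} to each of them gives \eqref{sh1}. To get \eqref{sh2}, take $\delta=\max(\delta_N,|I|/(Kt))$, or let $\delta\to0$ if this number is zero.
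\end{proof}

Now fix a polytope $P$ with nonempty interior, and let $\pi$ be the nearest point projection onto $P$. For a fixed $\theta\in\Sp^{n-1}$ and $r>0$ define
$$\rho(r)=|\pi(r\theta)|,\qquad s(r)=\operatorname{dist}(r\theta,P).$$
When $r\theta\notin P$, define also
$$\nu(r)=\frac{r\theta-\pi(r\theta)}{s(r)},\qquad\kappa(r)=\langle\theta,\nu(r)\rangle.$$
The function $s$ is convex. Where it is positive, it is continuously differentiable and $s'=\kappa$.

Monotonicity properties like the following one are familiar from the theory of projected gradient methods; compare \cite{CM}.

\begin{lemma}\label{ray}
The function $\rho$ is continuous and nondecreasing. Outside a finite set of values of $r$, if $r\theta\notin P$ then
\begin{equation}\label{rho}
(\rho^2)'\le2r(1-\kappa^2),
\end{equation}
with equality when $\pi(r\theta)$ lies in the relative interior of a facet.
\end{lemma}

\begin{proof}
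Let $G$ be a face of $P$, possibly $P$ itself. The points that project into the relative interior of $G$ form a convex set, so they meet our ray in an interval. On this interval $\pi$ is the orthogonal projection onto the affine hull of $G$. Hence $\pi(r\theta)=w+r\theta_G$, where $w$ is the point of the affine hull nearest to the origin, and $\theta_G$ is the projection of $\theta$ onto the linear space parallel to $G$. Since $w\perp\theta_G$, we get $(\rho^2)'=2r|\theta_G|^2\ge0$.

The vector $\nu(r)$ is orthogonal to that linear space. Thus $|\theta_G|^2\le1-\kappa^2$, with equality for a facet. Finally, $\pi$ is continuous and $P$ has finitely many faces.
\end{proof}

\section{Connections to probability}

In this section we take Theorems \ref{main} and \ref{poly} for granted, and write $E=\EE|X|$ and $\sigma^2=\Var|X|$. For $I=(t,(1+\delta)t]$ with $\delta\le1$ we have
\begin{equation}\label{two}
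\frac{m(I)}t\le\delta\|g\|_\infty,\qquad\frac{m(I)}t\le2\,\EE|X|^{-1}.
\end{equation}
Using the geometric mean of these bounds in Theorem \ref{main}, we obtain
\begin{equation}\label{simple}
\Gamma(\gamma)\lesssim\sqrt n\,\EE|X|^{-1}+\|g\|_\infty+\sqrt{n\,\|g\|_\infty\,\EE|X|^{-1}}.
\end{equation}
In particular, $\Gamma(\gamma)$ is finite if and only if $g$ is bounded and $\EE|X|^{-1}<\infty$.

\begin{corollary}\label{cor}
Let $n\ge2$. Suppose that $E<\infty$ and that, for some $K\ge1$,
\begin{equation}\label{hyp}
\sigma\|g\|_\infty\le K,\qquad E\cdot\EE|X|^{-1}\le K,\qquad\frac E{Kn}\le\sigma\le KE.
\end{equation}
Then, for $2\le N\le\infty$,
$$\Gamma_N(\gamma)\approx_K\frac{\sqrt n}E\sqrt{\min\Big(\log N,\ \frac E\sigma\Big)}.$$
\end{corollary}

\begin{proof}
By \eqref{hyp}, each term in \eqref{simple} is $\lesssim_K\sqrt{n/(\sigma E)}$. This proves the upper bound when $\log N\ge E/\sigma$. It also proves it when $n=2$, since then $E/\sigma\le2K$. In the remaining case $\log N\le Kn$, so $\delta_N\approx_K1/\log N$ and $n\delta_N\gtrsim_K1$. The function $\sqrt{1+n\delta}/\delta$ is decreasing, so the second bound in \eqref{two} gives $H+S_N\lesssim_K\sqrt{n\log N}/E$.

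For the lower bound we use $\Gamma_N\gtrsim H+S_N$, which is proved in Section 5 for all $n\ge2$. Jensen's inequality gives $H\ge\sqrt n/E$, and this suffices if $\sigma\ge E/4$. Otherwise put $\delta=\max(\sigma/E,\,1/(2\log N))\in[\delta_N,1]$. The interval $[E-2\sigma,E+2\sigma]$ has $m$-measure at least $3/4$, so \eqref{sh1} yields $S_N\gtrsim\sqrt{n/\delta}/E$.
\end{proof}

\begin{proposition}\label{classes}
Let $\gamma$ have density proportional to $e^{-\varphi(|x|)}$, with $\varphi$ nondecreasing. Then \eqref{hyp} holds with an absolute $K$ in each of the following cases:
\begin{itemize}
\item[(i)] $\varphi$ is convex;
\item[(ii)] $u\mapsto\varphi(e^u)$ is convex and $\Var\log|X|\le c_0$, where $c_0>0$ is an absolute constant.
\end{itemize}
\end{proposition}

\begin{proof}
Since $f$ is nonincreasing along rays, $g(t)\le n\,\PP(|X|\le t)/t\le n/t$. If $\sigma\le E/4$, Chebyshev's inequality gives $3/4\le4\sigma\cdot2n/E$. Thus $\sigma\gtrsim E/n$ in both cases. We shall also use the fact that a log concave density on $\R$ with variance one is bounded by one \cite[Proposition 2.1]{BC}.

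In case (i), $g$ is log concave, so $\sigma\|g\|_\infty\le1$. By \cite{Bor}, the sequence $\frac1{k!}\int_0^\infty t^ke^{-\varphi(t)}dt$, $k\ge0$, is log concave. This gives $E\cdot\EE|X|^{-1}\le n/(n-1)$ and $\sigma^2\le E^2/n$.

In case (ii), $\log|X|$ has a log concave density. Let $u_0$ be its mean and $v^2$ its variance. The standardized density is at most $1$. By Chebyshev's inequality it is at least $3/16$ somewhere in $[-2,2]$, and at most $1/32$ somewhere in each of $[2,10]$ and $[-10,-2]$. By log concavity, the density of $\log|X|$ is therefore at most $Cv^{-1}e^{-c|u-u_0|/v}$, with absolute $C,c>0$. If $v\le c/4$, it follows that
$$\|g\|_\infty\lesssim e^{-u_0}/v,\qquad\EE|X|^{\pm1}\lesssim e^{\pm u_0},\qquad\sigma^2\le\EE(|X|-e^{u_0})^2\lesssim v^2e^{2u_0}.$$
Together with $E\ge e^{u_0}$, this proves \eqref{hyp}.
\end{proof}

Case (i) recovers \eqref{old} and shows that the lower bound in \eqref{oldpoly} is the true order. Case (ii) proves the conjectured formula for a class of measures that need not be log concave. For instance, it covers $\varphi(t)=t^p/p$ for every $p>0$ and all large $n$. Indeed, $|X|^p/p$ then has the Gamma law with parameter $n/p$, so $\Var\log|X|\to0$.

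\section{Upper bound}

We prove the following statement. The Appendix shows that it implies the upper bounds in Theorems \ref{main} and \ref{poly}.

\begin{proposition}\label{upper}
Suppose that $\gamma$ has a density $f$. Let $P$ be a polytope with nonempty interior and at most $N$ facets, where $N=\infty$ if $n=2$. Then
$$\int_{\partial P}f(y)\,dy\lesssim H+S_N.$$
\end{proposition}

We assume that $H+S_N<\infty$. When $N=\infty$, Lebesgue's differentiation theorem gives $g\le S_\infty$ almost everywhere. By \eqref{hyper} we may then assume that this holds everywhere.

\subsection{The coordinate system}

Let $y$ lie in the relative interior of a facet with outer unit normal $\nu$. Write
$$y=h\nu+z,\quad z\perp\nu,\qquad\rho=|y|,\qquad\alpha=\frac h\rho,\qquad\beta=\frac{|z|}\rho=\sqrt{1-\alpha^2}.$$
We do not assume that $P$ contains the origin, so $h$ may be negative. We discard the lower dimensional faces and the finitely many points with $z=0$.

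If $r\theta=y+s\nu$ with $s>0$, then $\pi(r\theta)=y$, so the letters $\rho,s,\nu$ agree with those of Section 2. By Lemma \ref{ray},
\begin{equation}\label{coord}
r^2=(h+s)^2+|z|^2,\qquad\kappa=\frac{h+s}r,\qquad\rho'=\frac r\rho(1-\kappa^2)=\frac{|z|^2}{r\rho}>0.
\end{equation}

Let $\Sigma$ be a Borel part of the boundary. To each $y\in\Sigma$ we attach a normal segment
$$\{y+s\nu:\ b(y)<s<b(y)+\ell(y)\},\qquad b(y)\ge0,\quad\ell(y)>0.$$
Let $U_\theta$ be the set of $r$ for which $r\theta$ lies on one of these segments. The map $(y,s)\mapsto y+s\nu$ is injective, with Jacobian one on each facet. We spread the mass $f(y)\,dy$ evenly along the segment attached to $y$ and pass to polar coordinates. This gives
\begin{equation}\label{polar}
\int_\Sigma f(y)\,dy=\int_{\Sp^{n-1}}\mathcal I(\theta)\,d\theta,\qquad\mathcal I(\theta)=\int_{U_\theta}g(\rho)\Big(\frac r\rho\Big)^{n-1}\frac{dr}{\ell},
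\end{equation}
where $\rho$ and $\ell$ are evaluated at $y=\pi(r\theta)$. Here $g$ is evaluated at $\rho$ and not at $r$, which is why no regularity of $g$ will be needed. We shall bound $\mathcal I(\theta)$ for every $\theta$ separately.

\subsection{One shell for each ray}

The next lemma is the key step.

\begin{lemma}\label{window}
Fix $\theta$ and let
$$J=\Big\{r>0:\ r\theta\notin P,\quad\kappa(r)\ge\frac1{\sqrt n},\quad\frac1{16}\le\frac{n\,\kappa(r)s(r)}r\le\frac13\Big\}.$$
If $J$ is not empty, it is a compact interval $[r_1,r_2]$. With $\kappa_1=\kappa(r_1)$, we have
$$r_2-r_1\le\frac{r_1}{n\kappa_1^2},$$
and on $J$ we have $\kappa_1\le\kappa\le6\kappa_1$ and $\frac23r\le\rho\le\frac43r$.
\end{lemma}

\begin{proof}
Put $u(r)=s(r)/r$, so that $ru'=\kappa-u$. On $J$,
\begin{equation}\label{ukappa}
u\le\frac1{3n\kappa}\le\frac\kappa3.
\end{equation}
Take $a<b$ in $J$. By convexity, $s>0$ on $[a,\infty)$, and both $\kappa=s'$ and $r\kappa-s$ are nondecreasing there. The second function is positive at $a$ by \eqref{ukappa}. Hence $u$ increases on $[a,\infty)$.

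Thus both factors of the product $n\kappa u$ are nondecreasing, and so $[a,b]\subset J$. Since this product stays in $[1/16,1/3]$, we also get $\kappa(b)\le\frac{16}3\kappa(a)$.

By \eqref{ukappa}, $ru'\ge\frac23\kappa(a)$ on $[a,b]$. Integrating, we find
$$\frac23\kappa(a)\log\frac ba\le u(b)\le\frac1{3n\kappa(a)}.$$
So $\log(b/a)\le1/(2n\kappa(a)^2)\le1/2$, and therefore $b/a\le1+1/(n\kappa(a)^2)$.

We have shown that $J$ is a bounded interval which stays away from zero. On $J$ we have $u\ge1/(16n)$, so its endpoints correspond to points outside $P$, and by continuity they belong to $J$. Finally, $|\rho-r|\le s\le r/3$ by \eqref{ukappa}.
\end{proof}

\subsection{Cases}

We split the boundary according to the value of $\alpha$. Suppose first that $n\ge3$. The plane is treated at the end.

\medskip
\noindent\textbf{Case 1: $\alpha\le1/\sqrt n$.}
Choose $b=\max(-h,0)$ and $\ell=|z|/\sqrt n$. Since $\max(h,0)\le|z|/\sqrt{n-1}$, on each segment we have $0\le h+s\le2|z|/\sqrt{n-1}$. Hence
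$$\Big(\frac r{|z|}\Big)^n\le\Big(1+\frac4{n-1}\Big)^{n/2}\le e^4.$$
By \eqref{coord} and Lemma \ref{ray}, we may use $\rho$ as the variable on $U_\theta$, and almost every value of $\rho$ is taken at most once. We get
\begin{equation}\label{case1}
\mathcal I(\theta)=\sqrt n\int_{\rho(U_\theta)}\Big(\frac r{|z|}\Big)^n\beta^{n-3}\,\frac{g(\rho)}\rho\,d\rho\le e^4H.
\end{equation}

\medskip
\noindent\textbf{Case 2: $\alpha>1/\sqrt n$ and $n\alpha^2/\beta^2\le5/\delta_N$.}
The second condition is empty when $N=\infty$. Choose $b=\ell=\rho/(8n\alpha)$. On each segment,
$$\frac{\rho^2}{8n}\le hs\le\frac{\rho^2}{4n},\qquad s\le\frac h4,\qquad\rho^2\le r^2\le\rho^2+\frac94hs\le\rho^2\Big(1+\frac9{16n}\Big).$$
It follows that $(r/\rho)^{n-1}\le2$ and
$$\alpha\le\kappa\le\frac54\alpha,\qquad\frac1{16}\le\frac{n(h+s)s}{r^2}\le\frac5{16}.$$
Thus $U_\theta\subset J$. Assume that $U_\theta$ is not empty. Since $1/\ell\le8n\kappa/\rho$, Lemma \ref{window} gives
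\begin{equation}\label{case2}
\mathcal I(\theta)\lesssim\frac{n\kappa_1}{r_1}\int_{U_\theta}g(\rho(r))\,dr.
\end{equation}

Put $\delta=1/(n\kappa_1^2)\le1$. Then $|J|\le\delta r_1$ and $\rho(J)\subset[r_1/3,3r_1]$. At any point of $U_\theta$ we have $n\kappa_1^2\le2n\alpha^2\le10/\delta_N$, so
\begin{equation}\label{dN}
\delta_N\le10\delta.
\end{equation}
Also, by \eqref{rho} and \eqref{coord}, outside a finite set,
\begin{equation}\label{speed}
\rho'\le\tfrac32(1-\kappa^2)\ \text{ on }J,\qquad\rho'\ge1-\kappa^2\ \text{ on }U_\theta.
\end{equation}

Suppose that $\kappa_1\le1/12$. Then $\kappa\le1/2$ on $J$, so $\rho'\ge3/4$ on $U_\theta$. The interval $\rho(J)$ has length at most $\frac32\delta r_1$. By \eqref{dN} we may apply \eqref{sh1}, and we get
$$\int_{U_\theta}g(\rho(r))\,dr\le\frac43\,m(\rho(J))\lesssim S_N\frac{\delta r_1}{\sqrt{n\delta}}=S_N\frac{r_1}{n\kappa_1}.$$
By \eqref{case2}, $\mathcal I(\theta)\lesssim S_N$.

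Suppose now that $\kappa_1>1/12$. Then $|J|\lesssim r_1/n$, and $\delta_N\lesssim1/n$ by \eqref{dN}. Since $\kappa$ is monotone, the sets
$$J_k=\{r\in J:\ 2^{-k-1}<1-\kappa^2\le2^{-k}\},\qquad k=0,1,\dots,$$
are disjoint intervals, and they cover $U_\theta$. By \eqref{speed} and \eqref{sh2},
\begin{equation}\label{dyadic}
\int_{U_\theta\cap J_k}g(\rho(r))\,dr\le2^{k+1}m(\rho(J_k))\lesssim S_N\big(|J_k|+2^k\delta_Nr_1\big).
\end{equation}
If $N=\infty$, the last term vanishes. If $N<\infty$, then on $U_\theta$
$$\frac1{1-\kappa^2}=\frac{r^2}{|z|^2}\le\frac2{\beta^2}\le2+\frac{10}{n\delta_N}\lesssim\frac1{n\delta_N},$$
so only the indices with $2^k\lesssim1/(n\delta_N)$ occur. In either case, summing \eqref{dyadic} gives
$$\int_{U_\theta}g(\rho(r))\,dr\lesssim S_N\,\frac{r_1}n.$$
By \eqref{case2}, again $\mathcal I(\theta)\lesssim S_N$.

\medskip
\noindent\textbf{Case 3: $N<\infty$, $\alpha>1/\sqrt n$ and $n\alpha^2/\beta^2>5/\delta_N$.}
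Put $q=N^{2/(n-1)}$. The last condition says that $\beta^{-2}>5q-4$. We estimate each facet by \eqref{hyper} and add the results.

If $q\le4$, then $5q-4\ge q^2$, so $\beta\le1/q$. The total contribution is at most
$$Nq^{3-n}c_n\,\EE|X|^{-1}=q^{(5-n)/2}c_n\,\EE|X|^{-1}\lesssim H.$$

If $q>4$, then $\beta^2\le1/(4q)$. Hence $\rho=h/\sqrt{1-\beta^2}$ lies in $[h,(1+1/q)h]$. As $\delta_N\le1/q$, inequality \eqref{sh2} shows that this interval has $m$-measure $\lesssim S_Nh/q$. The total contribution is therefore
$$\lesssim N\sqrt n\,(4q)^{-(n-3)/2}\,\frac{S_N}q=\sqrt n\,2^{3-n}S_N\lesssim S_N.$$

\medskip
\noindent\textbf{The plane.}
Let $n=2$ and $N=\infty$. Where $|\alpha|\le1/\sqrt2$, the argument of Case 1 applies, with an extra factor $\beta^{-1}\le\sqrt2$ in \eqref{case1}. On the rest of the boundary we project radially onto the circle, which gives $f(y)\,dy=g(\rho)\,d\theta/|\alpha|$. A ray crosses this part of the boundary at most twice, so its contribution is at most $2\sqrt2\,S_\infty$.

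This completes the proof of Proposition \ref{upper}. \qed

\section{Lower bound}

We prove that $\Gamma_N\gtrsim H+S_N$ for all $n\ge2$ and $2\le N\le\infty$. No density is assumed here. For $h\ge0$ and unit vectors $\nu_1,\dots,\nu_M$, let
$$P=\{x:\ \langle x,\nu_i\rangle\le h,\ i=1,\dots,M\},$$
$$F_i=\{y:\ \langle y,\nu_i\rangle=h,\ \langle y,\nu_j\rangle<h\text{ for all }j\ne i\}.$$
For $\rho>h$, let $\omega_i(\rho)$ be the proportion of the sphere $\{y:\langle y,\nu_i\rangle=h,\ |y|=\rho\}$ that lies in $F_i$. We claim that
\begin{equation}\label{fatou}
\gamma(\partial P)\ge c_n\sum_{i=1}^M\int_{(h,\infty)}\Big(1-\frac{h^2}{\rho^2}\Big)^{\frac{n-3}2}\omega_i(\rho)\,\frac{dm(\rho)}\rho.
\end{equation}
Indeed, the prisms $F_i+(0,\varepsilon]\nu_i$ are disjoint subsets of $(P+\varepsilon B_2^n)\setminus P$. Given $|X|=\rho$, write $X=\tau\nu_i+\sqrt{\rho^2-\tau^2}\,w$. Then $\tau$ has density \eqref{marg}, and $w$ is an independent uniform unit vector in $\nu_i^\perp$. The point $X$ lies in the $i$-th prism exactly when
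$$h<\tau\le h+\varepsilon\qquad\text{and}\qquad h\nu_i+\sqrt{\rho^2-\tau^2}\,w\in F_i.$$
Since $F_i$ is relatively open, \eqref{fatou} follows from Fatou's lemma.

Taking $M=1$ and $h=0$ in \eqref{fatou}, we get $\Gamma_N\gtrsim H$.

Next fix $t>0$ and $0<\delta\le1$ with $\delta\ge\delta_N$, and put $I=(t,(1+\delta)t]$. Define $\alpha,\beta>0$ by $\alpha^2+\beta^2=1$ and $\alpha^2/\beta^2=1/(2n\delta)$. Choose
$$h=\alpha t,\qquad T=\sqrt{n-1}\,\alpha\beta^{1-n},\qquad M=\lceil T\rceil.$$
Then $M\le N$, because
$$T^2\le\Big(\frac{1+\alpha^2}{\beta^2}\Big)^{n-1}=\Big(1+\frac1{n\delta}\Big)^{n-1}\le N^2.$$
For $\rho\in I$ we have
\begin{equation}\label{betas}
\beta^2\le1-\frac{h^2}{\rho^2}\le\beta^2+2\delta\alpha^2=\beta^2\Big(1+\frac1n\Big).
\end{equation}

Let $\nu_1,\dots,\nu_M$ be independent and uniform on $\Sp^{n-1}$. Then $\EE\,\omega_i(\rho)=(1-p(\rho))^{M-1}$, where $p(\rho)\le1/2$ is the probability that $\langle y,\nu_1\rangle\ge h$ for a fixed $y$ of length $\rho$. For $\rho\in I$, by \eqref{betas},
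$$p(\rho)=c_n\int_{h/\rho}^1(1-u^2)^{\frac{n-3}2}du\le\frac{c_n\,\rho}{(n-1)h}\Big(1-\frac{h^2}{\rho^2}\Big)^{\frac{n-1}2}\lesssim\frac1T.$$
Hence $\EE\,\omega_i(\rho)\ge e^{-2p(\rho)T}\gtrsim1$ on $I$. Using \eqref{betas} again, we see that the expectation of the right hand side of \eqref{fatou} is
$$\gtrsim T\sqrt n\,\beta^{n-3}\frac{m(I)}t\approx\frac{n\alpha}{\beta^2}\cdot\frac{m(I)}t=\frac{\sqrt{1+2n\delta}}{2\delta t}\,m(I).$$
Taking the supremum over $t$ and $\delta$ gives $\Gamma_N\gtrsim S_N$. This proves the lower bounds in Theorems \ref{main} and \ref{poly}. \qed

\section{Final remarks}

Our first example disproves the conjecture from \cite{L2}, even if the implied constants are allowed to depend on $\varphi$.

\begin{example}
Fix a smooth nondecreasing function $\varphi$ on $[0,\infty)$ such that
$$\varphi(t)=k^2\quad\text{for}\quad k-1\le t\le k-\frac1{2k},\qquad k=1,2,\dots$$
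Let $\gamma$ have density proportional to $e^{-\varphi(|x|)}$ on $\R^n$. We show that, for all large $n$, the right hand side of \eqref{old} is of order $n^{1/4}$, while $\Gamma(\gamma)\gtrsim\sqrt n$.

The law $m$ is proportional to the measure $nt^{n-1}e^{-\varphi(t)}dt$. Put $w(t)=t^ne^{-t^2}$ and $t_0=\sqrt{n/2}$. Since $(\log w)''=-2-n/t^2$, this measure gives $[k-1,k]$ mass at most
$$w(k)\le w(t_0)e^{-(k-t_0)^2}.$$
If $|k-t_0|\le2$ and $n$ is large, it gives the interval $I_k=(k-\frac1k,\,k-\frac1{2k}]$ the mass
$$w(k)\Big[\Big(1-\frac1{2k^2}\Big)^n-\Big(1-\frac1{k^2}\Big)^n\Big]\approx w(t_0).$$
Therefore $m([k-1,k])\lesssim e^{-(k-t_0)^2}$ for every $k$, and $m(I_k)\approx1$ for at least two consecutive values of $k$ near $t_0$. It follows that $\EE|X|\approx\sqrt n$ and $\Var|X|\approx1$. On the other hand, these intervals $I_k$ have length of order $1/\sqrt n$, so $\Gamma(\gamma)\gtrsim\|g\|_\infty\gtrsim\sqrt n$.
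\end{example}

\begin{example}
Let $X=G/|Z|$, where $G$ and $Z$ are independent standard Gaussians in $\R^n$ and $\R$. This is the Cauchy law, for which $\EE|X|=\infty$ and \eqref{old} has no meaning. Here $\EE|X|^{-1}\approx n^{-1/2}$. Since $1/|Z|$ has a bounded density, $\|g\|_\infty\lesssim\EE|G|^{-1}\approx n^{-1/2}$. By Theorem \ref{main} and \eqref{simple}, $\Gamma(\gamma)\approx1$. So for this measure a half space is optimal up to an absolute constant.
\end{example}

\begin{example}
Let $\gamma$ be uniform on $\Sp^{n-1}$. Then $\Gamma(\gamma)=\infty$, but for $n\ge3$ Theorem \ref{poly} gives
$$\Gamma_N(\gamma)\approx\begin{cases}\sqrt{n\log N},&2\le N\le e^n,\\ n\,N^{2/(n-1)},&N\ge e^n.\end{cases}$$
For $n=2$, by \eqref{fatou}, a single half plane at distance $h<1$ from the origin has surface area at least $1/(\pi\sqrt{1-h^2})$. This is unbounded, while $H+S_N$ is finite. Thus the restriction $n\ge3$ in Theorem \ref{poly} is necessary.
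\end{example}

\appendix
\section*{Appendix}

Here we pass from Proposition \ref{upper} to the Minkowski surface area. The argument is standard.

\begin{lemma}
Let $Q$ be a nonempty intersection of at most $N$ closed half spaces and $n\ge3$, or let $Q$ be any nonempty closed convex set, $N=\infty$ and $n\ge2$. Then, for every $\varepsilon>0$,
$$\gamma((Q+\varepsilon B_2^n)\setminus Q)\lesssim\varepsilon(H+S_N).$$
\end{lemma}

\begin{proof}
We may assume that $Q\ne\R^n$. Suppose first that $Q=\{\psi\le0\}$, where $\psi(x)=\max_i(\langle x,\nu_i\rangle-h_i)$ and the $\nu_i$ are finitely many unit vectors. The set $(Q+\varepsilon B_2^n)\setminus Q$ lies in the open set $V=\{0<\psi<2\varepsilon\}$. If $\gamma$ has a density, then, since $|\nabla\psi|=1$ almost everywhere, the coarea formula and Proposition \ref{upper} give
$$\gamma(V)=\int_0^{2\varepsilon}\int_{\partial\{\psi\le s\}}f(y)\,dy\,ds\lesssim\varepsilon(H+S_N).$$

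For a general $\gamma$, replace $X$ by $\xi_kX$, where $\xi_k$ is uniform on $[1,1+1/k]$ and independent of $X$. This vector has a density. Conditioning on $\xi_k$ shows that its parameters $H$ and $S_N$ are no larger than those of $X$. As $V$ is open, $\gamma(V)\le\liminf_k\PP(\xi_kX\in V)$, and the same bound follows.

Finally, a closed convex set $Q$ is the intersection of a decreasing sequence of polytopes $P_j$, and
$$\gamma(Q+\varepsilon B_2^n)-\gamma(Q)\le\liminf_j\big(\gamma(P_j+\varepsilon B_2^n)-\gamma(P_j)\big)\lesssim\varepsilon(H+S_\infty).\qedhere$$
\end{proof}

\end{document}
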